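\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Steenrod operations in flag manifolds\\ without Bott--Samelson cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formula of Duan and Zhao computes the mod--$p$ reduced powers of the Schubert
classes of a flag manifold $G/H$ from the Cartan numbers of $G$. Its proof passes
through the cohomology of Bott--Samelson manifolds.

We derive the formula, for every $G/H$ and every prime, by one induction on length
in the Weyl group. The inputs are the Bruhat decomposition, the cohomology of a
projective line bundle, and the axioms for the reduced powers.

\begin{description}
\item[2020 Mathematics Subject Classification:] 55S10 (14M15).
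\item[Key words and phrases:] Reduced powers, Schubert classes, Cartan numbers,
projective line bundles.
\end{description}
\end{abstract}

\sect{1. Introduction}

Fix a prime $p$, and write $\PP^k$, $k\ge 0$, for the Steenrod reduced powers on
cohomology with coefficients in $\Z_p=\Z/p\Z$ [SE]. For $p=2$ the symbol $\PP^k$
means $Sq^{2k}$. We are concerned with these operations on a \textsl{flag manifold}
$G/H$, the quotient of a compact connected Lie group $G$ by the centralizer $H$ of a
one--parameter subgroup.

The cohomology of $G/H$ has a preferred basis. Choose a maximal torus $T\subseteq H$,
and a Weyl chamber whose closure contains the generator of the one--parameter
subgroup. Let $W\supseteq W'$ be the Weyl groups of $G$ and $H$, let $l$ be the
length function, and let $\overline W\subseteq W$ consist of the shortest element of
each coset $wW'$. The complexification $G_\C$ acts on $G/H$. We write $B$ for its
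Borel subgroup given by the positive roots, so that $G/T=G_\C/B$. The following is
classical ([Ch], [BGG]).

\medskip
\textbf{Lemma 1} (Bruhat decomposition)\textbf{.} \textsl{The $B$--orbits $C_w(H)$ of
the points $wH$, $w\in\overline W$, partition $G/H$, and $C_w(H)\cong\C^{l(w)}$. If
$w\in\overline W$ and $v\in wW'$, the projection $G/T\to G/H$ maps $C_v(T)$ onto
$C_w(H)$, and does so isomorphically when $v=w$.}
\medskip

The closure $X_w(H)$ of $C_w(H)$ is a \textsl{Schubert variety}. The fundamental
classes $[X_w(H)]$ are a basis of the homology of $G/H$, and the \textsl{Schubert
classes} $P_w(H)$ are the dual basis of its cohomology. Hence there are unique
$a^k_{w,u}\in\Z_p$ with
\begin{equation}
\PP^k(P_u(H))=\sum_{w\in\overline W,\ l(w)=l(u)+k(p-1)}a^k_{w,u}\,P_w(H),
\qquad u\in\overline W. \tag{1.1}
\end{equation}

\begin{quote}
\textbf{Problem.} \textsl{Express the coefficients $a^k_{w,u}$ through the Cartan
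matrix of $G$.}
\end{quote}

For Grassmannians the study of these coefficients goes back to Wu [Wu] and to Borel
and Serre [BSe]; see also Lenart [Le]. Duan and Zhao [DZ$_1$] solved the Problem in
general. Their proof transfers the computation to a Bott--Samelson manifold $\Gamma$,
and rests on four earlier results:

\begin{quote}
(1) the construction of $\Gamma$ and of the $K$--cycle $\Gamma\to G/H$ [BS];

(2) the presentation of the ring $H^*(\Gamma)$ [BS];

(3) the evaluation of polynomials on $[\Gamma]$ [D$_1$, Proposition 2];

(4) the expansion in $H^*(\Gamma)$ of each Schubert class [D$_2$, Lemma 5.1].
\end{quote}

\noindent Step (4) now has a short proof by duality, once one knows the images of the
Bott--Samelson submanifolds attached to all subwords ([Wi], [GK, \S 2]). This leaves
(1)--(3) in place, and it is the shortest earlier route to the formula that we know.
The same four steps underlie the later account [DZ$_2$] of the product formula.
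Garibaldi, Petrov and Semenov [GPS, \S 5] and Zainoulline [Z] compute the operations
by different algorithms, based on equivariant cohomology.

The proof below needs none of (1)--(4), and no equivariant cohomology. It comes from
one observation. After a shift of the variable, integration along the fibre of a
projective line bundle $G/T\to G/K$ is exactly the elimination rule in the formula of
Duan and Zhao; and the total reduced power is compatible with the shift because
$y+y^p$ is additive mod $p$. If we multiply by an arbitrary polynomial in the weights,
the two sides of the formula therefore satisfy the same two--term recursion.

The tools are old. The bundle $G/T\to G/K$ is the one from which Bott--Samelson
manifolds are built. The operator $\partial$ of Section 3 and Lemma 2 are due to
Bernstein, Gel'fand and Gel'fand [BGG] and to Demazure [De], and (3.3) is a form of
the usual Gysin formula; we include their proofs. For polynomial rings in type $A$, the
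case $g=1$ of Lemma 3 is equivalent to a commutation rule of Beliakova and Cooper
[BC, \S 4]. Related operator formulas for cup products are found in [BR] and [GK].
Our contribution is the strengthened statement, Lemma 4, and the induction that
proves it.

\medskip
Section 2 states the formula. Section 3 treats a single projective line bundle, and
Section 4 carries out the induction. In Section 5 we read off an operator version of
the formula and work out an example.

\sect{2. The result}

Since $H$ contains the centre of $G$, the space $G/H$ is unchanged when $G$ is
replaced by the universal cover of its commutator subgroup. So let $G$ be simply
connected. Give the Lie algebra $L(T)$ a $W$--invariant inner product, and put
\[
\xi\circ\beta=2(\xi,\beta)/(\beta,\beta),\qquad \xi,\beta\in L(T),\ \beta\neq0 .
\]
For each wall of the chosen chamber take the shortest inward normal vector $\beta$
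with $\exp\beta=1$, and let $\sigma_\beta$ be the reflection in that wall. These
vectors form a basis $\Delta$ of the lattice $\ker(\exp)\subset L(T)$. The integers
$\beta\circ\beta'$, for $\beta,\beta'\in\Delta$, are the \textsl{Cartan numbers}.

\medskip
\textbf{Definition 1.} Let $w=\sigma_{\beta_1}\cdots\sigma_{\beta_m}$, $\beta_i\in\Delta$,
be a reduced decomposition, that is, $m=l(w)$. Its \textsl{Cartan matrix}
$A_w=(a_{i,j})$ is the $m\times m$ matrix with $a_{i,j}=-\beta_i\circ\beta_j$ for $i<j$
and $a_{i,j}=0$ otherwise. For $J=\{i_1<\dots<i_r\}\subseteq\{1,\dots,m\}$ we write
$\sigma_J=\sigma_{\beta_{i_1}}\cdots\sigma_{\beta_{i_r}}$.

\medskip
\textbf{Remark 1.} The elements of $\Delta$ are called simple roots in [DZ$_1$]; we
have fixed their lengths as in [DZ$_2$, \S 2]. In the more usual terminology they are
the simple coroots, and the simple roots are the weights
$\alpha_\beta(\xi)=\xi\circ\beta$. Thus $a_{i,j}=-\alpha_{\beta_j}(\beta_i)$ for $i<j$.
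The distinction matters when $G$ is not simply laced, and in Section 5 we check our
reading against the table for $G_2$ in [DZ$_1$]. We use complex orientations. Replacing
each $P_w(H)$ by $(-1)^{l(w)}P_w(H)$ would not affect (1.1), because
$(-1)^{k(p-1)}\equiv1 \bmod p$.

\medskip
\textbf{Definition 2.} For a set $J$ of $r$ indices, $m_{k,p}(x_J)$ is the sum of the
$\binom rk$ monomials in which $k$ of the variables $x_j$, $j\in J$, have exponent $p$
and the other $r-k$ have exponent $1$. Equivalently, it is the part of degree
$r+k(p-1)$ of $\prod_{j\in J}(x_j+x_j^p)$.

\medskip
\textbf{Definition 3.} A strictly upper triangular integer matrix $A=(a_{i,j})$ of
size $m$ determines an additive map $T_A:\Z[x_1,\dots,x_m]\to\Z$. For $m=0$ it is the
identity of $\Z$. For $m\ge1$ let $A'$ be $A$ without its last row and column, and
set, for $h\in\Z[x_1,\dots,x_{m-1}]$ and $d\ge1$,
\[
T_A(h)=0,\qquad
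T_A(h\,x_m^d)=T_{A'}\bigl(h\,(a_{1,m}x_1+\dots+a_{m-1,m}x_{m-1})^{d-1}\bigr).
\]
A zeroth power is always $1$. By induction, $T_A$ vanishes on homogeneous polynomials
of degree other than $m$; in degree $m$ it is the operator of [DZ$_1$]. Its reduction
mod $p$ is again written $T_A$.

\medskip
\textbf{Theorem} (Duan--Zhao [DZ$_1$])\textbf{.} \textsl{Let $u,w\in\overline W$ and
$k\ge0$, with $l(u)=r$ and $l(w)=m=r+k(p-1)$. For any reduced decomposition of $w$,}
\[
a^k_{w,u}\equiv T_{A_w}\Bigl(\sum_{\substack{J\subseteq\{1,\dots,m\}\\ |J|=r,\ \sigma_J=u}}
m_{k,p}(x_J)\Bigr)\mod p .
\]

\sect{3. Preliminaries on a projective line bundle}

From now on, homology and cohomology have coefficients in $\Z_p$. We abbreviate
$X_w=X_w(T)$ and $P_w=P_w(T)$. The Kronecker pairing $\langle f,[X_w]\rangle$ depends
only on the part of $f$ of degree $2l(w)$. By Lemma 1, the projection $G/T\to G/H$
acts on homology by
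\begin{equation}
[X_v]\mapsto[X_v(H)]\ \text{ if } v\in\overline W,\qquad
[X_v]\mapsto0\ \text{ otherwise}, \tag{3.1}
\end{equation}
since it is birational on $X_v$ in the first case and lowers the dimension in the
second.

Flag manifolds have no cohomology in odd degrees. On them the total operation
$\PP=\sum_k\PP^k$ is therefore a natural ring homomorphism for every $p$, including
$p=2$, and $\PP(z)=z+z^p$ when $z$ has degree $2$ [SE].

Let $\omega_\gamma$, $\gamma\in\Delta$, be the fundamental weights, that is, the
coordinates on $L(T)$ with respect to $\Delta$. Put
\[
S=\Z_p[\,\omega_\gamma\mid\gamma\in\Delta\,].
\]
Sending a weight $\lambda$ to the first Chern class of the line bundle
$G_\C\times_B\C_{-\lambda}$ makes $H^*(G/T)$ an $S$--algebra. An element of $S$ and its
image in $H^*(G/T)$ are denoted by the same letter.

\medskip
Fix $\beta\in\Delta$, and write $\sigma,\omega,\alpha$ for
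$\sigma_\beta,\omega_\beta,\alpha_\beta$. Let $K$ be the centralizer of
$\exp(\beta^\perp)$ in $G$. Its roots are $\pm\alpha$, its Weyl group is
$\{1,\sigma\}$, and $G/K$ is a flag manifold. Put
\[
\pi:G/T\to G/K,\qquad R=\pi^*H^*(G/K).
\]
For $\gamma\neq\beta$ the weight $\omega_\gamma$ vanishes on $\beta$, so it extends to
a character of $K$. As $\omega(\beta)=1$, the irreducible representation $V$ of $K$
with highest weight $\omega$ is two--dimensional, with weights $\omega$ and
$\omega-\alpha$, and $K/T=\mathbb P(V)$. Thus $\pi$ is the projective line bundle of
$G\times_KV$, and $\omega$ is its hyperplane class. This has two consequences.

\begin{quote}
(a) \textsl{$H^*(G/T)$ is a free $R$--module with basis $1,\omega$.}

(b) \textsl{$R$ contains the $\omega_\gamma$ with $\gamma\ne\beta$, and the
coefficients of the polynomial $(y-\omega)(y-\omega+\alpha)$ in $y$.}
\end{quote}

\noindent Indeed, (a) is the Leray--Hirsch theorem [H, Theorem 4D.1], and the classes
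in (b) are Chern classes of bundles pulled back from $G/K$. By (a) we may define
\[
\partial:H^*(G/T)\to R,\qquad \partial(a+b\omega)=b\quad(a,b\in R).
\]

\textbf{Lemma 2.} (i) \textsl{If $l(v\sigma)>l(v)$, then
$\langle f,[X_{v\sigma}]\rangle=\langle\partial f,[X_v]\rangle$ for all $f\in H^*(G/T)$.}

(ii) \textsl{$\partial P_u=\varepsilon P_{u\sigma}$, where $\varepsilon=1$ if
$l(u\sigma)<l(u)$ and $\varepsilon=0$ otherwise.}

\medskip
\textbf{Proof.} Let $l(v\sigma)>l(v)$ and $Y=X_v(K)$. By (3.1), $\pi_*[X_v]=[Y]$ and
$\pi_*[X_{v\sigma}]=0$. The irreducible variety $\pi^{-1}(Y)$ contains $X_{v\sigma}$
and has the same dimension, so the two coincide. Since $\omega$ has degree $1$ on the
fibres, $\pi_*(\omega\cap[X_{v\sigma}])=[Y]$. Hence, for $a,b\in R$,
\[
\langle a,[X_{v\sigma}]\rangle=0,\qquad
\langle b\omega,[X_{v\sigma}]\rangle=\langle b,[X_v]\rangle .
\]
This gives (i). It also shows that $\partial P_u\in R$ takes the value $0$ on
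$[X_{v\sigma}]$ and the value $\delta_{u,v\sigma}$ on $[X_v]$. The pairs
$\{v,v\sigma\}$ exhaust $W$, so (ii) follows. $\square$

\medskip
\textbf{Definition 4.} For a polynomial in $t$ with coefficients in $S$ or in
$H^*(G/T)$, set
\[
E\Bigl(\sum_{d\ge0}q_dt^d\Bigr)=\sum_{d\ge1}q_d(-\alpha)^{d-1}.
\]
For $g\in S$, let $\tilde g\in S[t]$ be the result of replacing $\omega$ by $\omega+t$
and leaving the other $\omega_\gamma$ unchanged. Define two elements of $S$ by
\[
D^0g=E(\tilde g),\qquad D^1g=E\bigl((t+t^p)\,\tilde g\bigr).
\]

\textbf{Lemma 3.} \textsl{For $g\in S$ and $f\in H^*(G/T)$,}
\begin{equation}
\partial\bigl(g\cdot\PP(f)\bigr)=D^0g\cdot\PP(f)+D^1g\cdot\PP(\partial f). \tag{3.2}
\end{equation}

\textbf{Proof.} Every $Q\in R[y]$ satisfies
\begin{equation}
\partial\bigl(Q(\omega)\bigr)=E\bigl(Q(\omega+t)\bigr). \tag{3.3}
\end{equation}
Indeed, both sides are $R$--linear in $Q$, and they agree for $Q=1$ and $Q=y$. Both
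vanish when $Q$ is a multiple of $(y-\omega)(y-\omega+\alpha)$, for then $Q(\omega)=0$
and $Q(\omega+t)$ is a multiple of $t(t+\alpha)$. This monic quadratic lies in $R[y]$
by (b), so division with remainder proves (3.3).

Now write $f=a+b\omega$ with $a,b\in R$, and take
\[
Q(y)=g|_{\omega=y}\cdot\bigl(\PP(a)+(y+y^p)\,\PP(b)\bigr).
\]
Its coefficients lie in $R$, by (b) and the naturality of $\PP$. We have
$Q(\omega)=g\cdot\PP(f)$ and, because $(\omega+t)^p=\omega^p+t^p$,
\[
Q(\omega+t)=\tilde g\cdot\bigl(\PP(f)+(t+t^p)\,\PP(\partial f)\bigr).
\]
For this $Q$, equation (3.3) is (3.2). $\square$

\sect{4. Proof of the Theorem}

Let $w=\sigma_{\beta_1}\cdots\sigma_{\beta_m}$ be a reduced decomposition of any
element of $W$. For $u\in W$ put
\[
F_u=\sum_{\substack{J\subseteq\{1,\dots,m\}\\ |J|=l(u),\ \sigma_J=u}}\ \prod_{j\in J}(x_j+x_j^p).
\]
A polynomial $g\in S$ can be evaluated at $\xi=x_1\beta_1+\dots+x_m\beta_m$, by
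substituting $\sum_{\beta_i=\gamma}x_i$ for each $\omega_\gamma$. The result is written
$g(\xi)\in\Z_p[x_1,\dots,x_m]$.

\medskip
\textbf{Lemma 4.} \textsl{For all $u\in W$ and $g\in S$,}
\[
\langle g\cdot\PP(P_u),[X_w]\rangle=T_{A_w}\bigl(g(\xi)\,F_u\bigr).
\]

\textbf{Proof.} We use induction on $m$. For $m=0$ the variety $X_w$ is a point, and
both sides equal $g(0)\,\delta_{u,1}$.

Let $m\geq1$, and use the notation of Section 3 with $\beta=\beta_m$. Write $w'$,
$\xi'$, $F'_u$ for the objects attached to $\beta_1,\dots,\beta_{m-1}$. A set
$J=J'\cup\{m\}$ with $m\notin J'$ occurs in $F_u$ precisely when $\sigma_{J'}=u\sigma$
and $|J'|=l(u)-1$, and this forces $l(u\sigma)=l(u)-1$. So, with $\varepsilon$ as in
Lemma 2,
\begin{equation}
F_u=F'_u+\varepsilon\,(x_m+x_m^p)\,F'_{u\sigma}. \tag{4.1}
\end{equation}

By Definition 1, $a_{1,m}x_1+\dots+a_{m-1,m}x_{m-1}=-\alpha(\xi')$. Definition 3
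therefore says that, for $q=\sum q_dt^d\in S[t]$ and $h\in\Z_p[x_1,\dots,x_{m-1}]$,
\begin{equation}
T_{A_w}\Bigl(h\sum_d q_d(\xi')\,x_m^d\Bigr)=T_{A_{w'}}\bigl(h\cdot(Eq)(\xi')\bigr). \tag{4.2}
\end{equation}
Since $\xi=\xi'+x_m\beta$, the sum on the left is $g(\xi)$ for $q=\tilde g$, and
$(x_m+x_m^p)\,g(\xi)$ for $q=(t+t^p)\,\tilde g$. Hence, by (4.1) and (4.2),
\begin{align*}
T_{A_w}\bigl(g(\xi)F_u\bigr)
&=T_{A_{w'}}\bigl((D^0g)(\xi')\,F'_u+\varepsilon\,(D^1g)(\xi')\,F'_{u\sigma}\bigr)\\
&=\bigl\langle D^0g\cdot\PP(P_u)+\varepsilon\,D^1g\cdot\PP(P_{u\sigma}),[X_{w'}]\bigr\rangle\\
&=\bigl\langle\partial\bigl(g\cdot\PP(P_u)\bigr),[X_{w'}]\bigr\rangle\\
&=\bigl\langle g\cdot\PP(P_u),[X_w]\bigr\rangle .
\end{align*}
The second equality is the induction hypothesis, the third is Lemma 3 together with
Lemma 2(ii), and the last is Lemma 2(i). $\square$

\medskip
Now let $u$, $w$, $k$ be as in the Theorem. By (3.1), the class $P_u(H)$ pulls back to
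$P_u$, and $[X_w]$ pushes forward to $[X_w(H)]$. Naturality and Lemma 4 with $g=1$ give
\[
a^k_{w,u}=\langle\PP(P_u(H)),[X_w(H)]\rangle=\langle\PP(P_u),[X_w]\rangle=T_{A_w}(F_u).
\]
Only the part of $F_u$ of degree $m=r+k(p-1)$ contributes, and by Definition 2 that
part is $\sum_J m_{k,p}(x_J)$. The Theorem is proved. $\square$

\medskip
\textbf{Remark 2.} The map $S\to H^*(G/T)$ is not surjective when $p$ is a torsion
prime of $G$, and a root may vanish mod $2$. Neither fact matters above, since we never
write a Schubert class as a polynomial in the weights and never divide by a root.

\sect{5. Applications}

The proof did not require us to compute $D^0$ and $D^1$, but they are familiar
operators. Write $D^0_\beta$, $D^1_\beta$ to show the dependence on $\beta$. The
polynomial $\tilde g$ takes the value $g$ at $t=0$ and the value $\sigma_\beta g$ at
$t=-\alpha_\beta$. Hence
\[
D^0_\beta g=\frac{g-\sigma_\beta g}{\alpha_\beta},\qquad
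D^1_\beta g=(1+\alpha_\beta^{p-1})\,\sigma_\beta g ,
\]
where the quotient is formed over $\Z$ and then reduced mod $p$. For $g=1$, Lemma 3
becomes $\partial\PP=(1+\alpha^{p-1})\PP\partial$, the commutation rule mentioned in
Section 1.

We also obtain a version of the Theorem that involves $\dim T$ variables, however long
$w$ is. It is an analogue, for reduced powers, of the formula of Goldin and Knutson for
cup products [GK, Theorem 1].

\medskip
\textbf{Corollary.} \textsl{In the situation of the Theorem, $a^k_{w,u}$ is the
constant term of
\[
\sum_{|J|=r,\ \sigma_J=u}D_{\beta_1}^{\chi_J(1)}\cdots D_{\beta_m}^{\chi_J(m)}(1)\in S,
\]
where $\chi_J(j)=1$ for $j\in J$ and $\chi_J(j)=0$ otherwise.}

\medskip
\textbf{Proof.} We have $a^k_{w,u}=T_{A_w}(F_u)$. In the summand
$\prod_{j\in J}(x_j+x_j^p)$ of $F_u$, eliminate $x_m,\dots,x_1$ in turn by (4.2),
starting from $g=1$. The elimination of $x_j$ replaces $g$ by
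$D_{\beta_j}^{\chi_J(j)}g$, and at the end $g$ is evaluated at $0$. $\square$

\medskip
\textbf{Example.} Let $G=G_2$, $H=T$, $p=3$ and $k=1$. Write
$\Delta=\{\gamma,\delta\}$, $a=-\gamma\circ\delta$ and $c=-\delta\circ\gamma$, so that
$ac=3$. Take $u=\sigma_\gamma$ and $w=\sigma_\gamma\sigma_\delta\sigma_\gamma$. Then
$a_{1,2}=a$, $a_{1,3}=-2$, $a_{2,3}=c$, and the sets $J$ are $\{1\}$ and $\{3\}$. The
Theorem gives
\[
a^1_{w,u}\equiv T_{A_w}(x_1^3+x_3^3)=T_{A_{w'}}\bigl((-2x_1+cx_2)^2\bigr)=-4c+ac^2=-c .
\]
In the Corollary the set $\{1\}$ contributes nothing, and $\{3\}$ contributes the same
number:
\[
1\ \overset{D^1_\gamma}{\longmapsto}\ 1+\alpha_\gamma^2
\ \overset{D^0_\delta}{\longmapsto}\ -2c\,\alpha_\gamma-c^2\alpha_\delta
\ \overset{D^0_\gamma}{\longmapsto}\ -4c+ac^2 .
\]
The two choices of $\gamma$ yield
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$\gamma$ & $c$ & $a^1_{w,u}$\\ \hline
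the shorter vector & $3$ & $0$\\ \hline
the longer vector & $1$ & $2$\\ \hline
\end{tabular}
\end{center}
in agreement with the entries $\PP^1(s_{1,1})=0$ and $\PP^1(s_{1,2})=2s_{3,2}$ of
[DZ$_1$, Section 5, Example 1].

\sect{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[BC] A. Beliakova and B. Cooper, Steenrod structures on categorified quantum groups,
arXiv:1304.7152.

[BGG] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Schubert cells and
cohomology of the spaces $G/P$, Russian Math. Surveys 28 (1973), 1--26.

[BR] A. Berenstein and E. Richmond, Littlewood--Richardson coefficients for reflection
groups, arXiv:1012.1714.

[BS] R. Bott and H. Samelson, Applications of the theory of Morse to symmetric spaces,
Amer. J. Math. 80 (1958), 964--1029.

[BSe] A. Borel and J.-P. Serre, Groupes de Lie et puissances r\'eduites de Steenrod,
Amer. J. Math. 75 (1953), 409--448.

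[Ch] C. Chevalley, Sur les d\'ecompositions cellulaires des espaces $G/B$, in Proc.
Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994.

[D$_1$] H. Duan, The degree of a Schubert variety, Adv. Math. 180 (2003), 112--133.

[D$_2$] H. Duan, Multiplicative rule of Schubert classes, Invent. Math. 159 (2005),
407--436.

[De] M. Demazure, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees,
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

[DZ$_1$] H. Duan and X. Zhao, A unified formula for Steenrod operations in flag
manifolds, arXiv:math/0306250.

[DZ$_2$] H. Duan and X. Zhao, On Schubert's problem of characteristics,
arXiv:1912.10745.

[GK] R. Goldin and A. Knutson, Schubert structure operators and $K_T^*(G/B)$,
arXiv:1909.05283.

[GPS] S. Garibaldi, V. Petrov and N. Semenov, Shells of twisted flag varieties and the
Rost invariant, arXiv:1012.2451.

[H] A. Hatcher, Algebraic Topology, Cambridge University Press, 2002.

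[Le] C. Lenart, The combinatorics of Steenrod operations on the cohomology of
Grassmannians, Adv. Math. 136 (1998), 251--283.

[SE] N. E. Steenrod and D. B. A. Epstein, Cohomology Operations, Ann. of Math. Stud. 50,
Princeton University Press, 1962.

[Wi] M. Willems, Cohomologie et $K$--th\'eorie \'equivariantes des vari\'et\'es de
Bott--Samelson et des vari\'et\'es de drapeaux, Bull. Soc. Math. France 132 (2004),
569--589.

[Wu] W.-T. Wu, Les $i$--carr\'es dans une vari\'et\'e grassmannienne, C. R. Acad. Sci.
Paris 230 (1950), 918--920.

[Z] K. Zainoulline, Localized operations on $T$--equivariant oriented cohomology of
projective homogeneous varieties, arXiv:2001.00498.

\endgroup

\end{document}
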